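# Learning Hidden Markov Random Fields with Unknown Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each variable of an Ising model, a Potts model, or another nonsingular pairwise Markov random field is observed only through its own unknown noisy channel. We recover the graph, the interactions and all the channels from $O(\log n)$ samples in time $O(n^2\log n)$. The result holds at every fixed temperature and every fixed noise level at which the channels are invertible.

We need only a combinatorial condition on the graph. It holds for all graphs of girth at least five and minimum degree at least three, for translation-invariant lattices in dimension at least two, and for random regular graphs. Some such condition is necessary. The proof uses commutators to show that any local explanation of the data must use the true channels.

## 1. Introduction

### 1.1 The model

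Let $G$ be a graph on $V=[n]$, $n\ge2$, with maximum degree at most $d$. Write $N(v)$ for the neighborhood of $v$ and $N[v]=N(v)\cup\{v\}$. A hidden configuration $Z\in[q]^V$, $q\ge2$, has law

$$\mu(z)\propto\exp\Big(\sum_v\theta_v(z_v)+\sum_{uv\in E}A_{uv}(z_u,z_v)\Big),\qquad A_{vu}=A_{uv}^{\top}.$$

We observe $X\in[q]^V$. Given $Z$, its coordinates are independent, with $\Pr[X_v=x\mid Z]=K_v(x,Z_v)$. The graph, the potentials and the channels $K_v$ are all unknown.

Let $\|\cdot\|$ be the $\ell_1\to\ell_1$ operator norm, and let $W_{uv}(a,b)=e^{A_{uv}(a,b)}$. For given $0<\beta,\rho\le1\le\lambda$ we assume:

- **(A1) Bounded width.** $\max|\theta_u|+\sum_{v\in N(u)}\max|A_{uv}|\le\lambda$ for every $u$.
- **(A2) Nonsingular edges.** $\sigma_{\min}(W_{uv})\ge\beta$ for every edge.
- **(A3) Nonsingular channels.** $\|K_v^{-1}\|\le1/\rho$ for every $v$.

An Ising edge with coupling $J$ has $\sigma_{\min}=2|\sinh J|$, and a Potts edge has $\sigma_{\min}=|e^J-1|$. For these models, (A2) is the usual lower bound on edge strength. A bit flip with probability $p_v$ satisfies (A3) when $|1-2p_v|\ge\rho$. Channels may be asymmetric. Erasures, even at value-dependent rates, are covered by replacing each erased symbol with a uniformly random one.

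The hidden states of each vertex can be relabeled without changing the law of $X$. We therefore use $\operatorname{dist}(K',K)=\min_P\|K'P-K\|$, where $P$ ranges over permutation matrices.

### 1.2 Previous results

**No noise.** Following Bresler [2] and Vuffray et al. [15], Klivans and Meka [12] learn Ising models from $e^{O(\lambda)}\beta^{-O(1)}\log n$ samples in time $\widetilde O(n^2)$. This form of sample complexity is necessary [14].

**Known noise.** Hamilton, Koehler and Moitra [8] handle random erasures. Goel, Kane and Klivans [7] match the noiseless Ising bounds under erasures or flips with known rates. They also handle one unknown common erasure rate, but note that it is unclear how to estimate even a common flip rate.

**Unknown noise on trees.** Nonsingular hidden Markov models and latent trees are identifiable and efficiently learnable, by Chang [5] and Mossel and Roch [13]. With unknown, unequal noise at every vertex, a tree can be learned up to exchanging leaves with their neighbors [10, 11, 4].

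**Unknown noise on graphs with cycles.** Bresler, Mossel and Sly [3] tolerate noise that is sufficiently small relative to the interactions. They also show that larger noise can destroy identifiability. Anandkumar and Valluvan [1] learn latent-variable models that have both large girth and correlation decay. For Gaussian models, Zahin et al. [17] recover the arrangement of the biconnected blocks, but not the edges inside them.

To my knowledge, no earlier result learns even the square-lattice Ising model at arbitrary temperature under substantial flips of unknown, unequal rates.

### 1.3 Results

Fix a root $i$ and a set $T\subseteq V\setminus\{i\}$. In the proof, $T$ will be the set of vertices whose channels are still in doubt.

A set $Q\subseteq V\setminus N[i]$ with $|Q|\ge2$ **isolates** $j$ in $T$ if $j$ is the only vertex of $T$ adjacent to every vertex of $Q$, and one of the following holds:

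- **(a)** $Q\cap T=\emptyset$;
- **(b)** some $k\in Q$ of degree at least two has no neighbor in $Q$.

Given $r$, a *round of peeling* deletes from $T$ every vertex isolated by a set of size at most $r$. The vertex $i$ is **$r$-resolvable** if:

- **(R1)** $N(i)\not\subseteq N[k]$ for every $k\ne i$;
- **(R2)** starting from any $T\subseteq V\setminus\{i\}$ with $|T|\le d$, $r$ rounds of peeling leave no vertex within distance two of $i$.

Put $\Gamma=de^{\lambda}/\beta$.

**Theorem 1.** For all $q,\rho,r$ there are a constant $C$ and an algorithm with the following guarantee. Given $d,\lambda,\beta$ and $\varepsilon,\delta\in(0,1/2)$, the algorithm uses

$$\Gamma^{C}\varepsilon^{-2}\log\frac n{\varepsilon\delta}\ \text{ samples of }X\quad\text{and}\quad\Big(\Gamma^{Cd}n^2+(\Gamma/\varepsilon)^{Cd^2}n\Big)\log\frac n\delta\ \text{ operations.}$$

With probability at least $1-\delta$:

1. On any graph, for every $r$-resolvable vertex $i$, it finds $N(i)$ exactly and finds the channel of each neighbor of $i$ to distance $\varepsilon$.
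2. If every vertex has an $r$-resolvable neighbor, it recovers the whole model. That is, it finds $G$ exactly and, up to one relabeling of the states at each vertex, finds every channel to error $\varepsilon$ and every conditional probability $\mu(z_i\mid z_{V\setminus i})$ to a factor $1\pm\varepsilon$.
3. If all vertices are promised to have the same unknown channel, a single $r$-resolvable vertex anywhere in $G$ suffices for the conclusion of part 2.

Conditions (A1) and (A2) force $\max|A_{uv}|\ge\beta e^{-\lambda}/q$ on each edge, so one can always take $d\le q\lambda e^\lambda/\beta$. For fixed $q,\rho,r$, structure learning therefore takes $e^{O(\lambda)}\beta^{-O(1)}\log n$ samples. This is the same form as with known noise or no noise.

**Proposition 2.** The hypothesis of part 2 holds for the following graphs.

1. Graphs of girth at least five and minimum degree at least three, with $r=2$.
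2. Uniformly random $d$-regular graphs, for fixed $d\ge3$, with $r=2$ and probability $1-o(1)$.
3. Translation-invariant graphs on large tori $\mathbb Z_L^D$ whose fixed, finite, symmetric set of steps contains two linearly independent vectors, with $r=d$. This includes the triangular lattice. For nearest-neighbor steps and any $D\ge2$, one can take $r=2$.
4. Graphs in which $N(j)\not\subseteq N[a]\cup N[b]\cup N[c]$ whenever $a,b,c\ne j$, with $r=d$.

Section 7 shows that identifiability can fail without a condition on the graph, even for cubic graphs.

**Idea of the proof.** Changing the value of a pinned spin acts on the rest of $\mu$ as a tensor product of diagonal matrices. A competing explanation of the data supplies another tensor product, which is non-diagonal where its channels are wrong. Taking a commutator with the true operator at a vertex $u$ confines the non-diagonal factors to $N(u)$. An isolating set confines them to one vertex, where they can be ruled out directly. Positivity of the Gibbs weights ensures that a wrong channel cannot disappear along the way.

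The basic identity is analogous to the stabilizer description of quantum graph states [9]. Identifying channels by diagonalization goes back to [5, 13].

## 2. Local hypotheses

Throughout, $C$ denotes constants depending only on $q,\rho,r$, and "bounded" means at most such a constant. We write $x\lesssim y$ for $x\le\Gamma^Cy$. A quantity is *small* if it is at most $\Gamma^{-C}$ for a sufficiently large $C$. A matrix is *well conditioned* if it and its inverse have norm $\lesssim1$.

By (A1), every single-site conditional probability is at least $e^{-2\lambda}/q$. Hence

$$\text{any assignment to a bounded number of spins has probability}\gtrsim1.\tag{1}$$

### 2.1 The pinning identity

View $\mu$ as a vector in $(\mathbb R^q)^{\otimes V}$, and view functions as row vectors. Write $K_S=\bigotimes_{v\in S}K_v$, acting as the identity on other coordinates, and use the same notation for other families of matrices. The law of $X$ is $\nu=K_V\mu$.

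*Pinning* a vector $\psi$ at $u$ gives the slice $\psi^{u=c}$. *Contracting* it at $u$ with a row vector $\phi$ gives $\sum_c\phi(c)\psi^{u=c}$. The remaining coordinates are *free*. Define

$$\Delta^c_{uv}=\operatorname{diag}_s\frac{W_{uv}(c,s)}{W_{uv}(1,s)},\qquad D_u^c=e^{\theta_u(c)-\theta_u(1)}\bigotimes_{v\in N(u)}\Delta^c_{uv}.$$

We say that $\psi$ **obeys** $u$ if

$$\psi^{u=c}=D_u^c\,\psi^{u=1}\qquad\text{for all }c\in[q].\tag{2}$$

If a neighbor of $u$ has been pinned, its factor in $D_u^c$ is replaced by the corresponding scalar entry. By definition, $\mu$ obeys every vertex. It still obeys $u$ after we pin any other vertices and contract any non-neighbors of $u$.

By (A1) and (A2), the matrix $(W_{uv}(c,s)/W_{uv}(1,s))_{c,s}$ is well conditioned. Thus, for each edge,

$$\text{each }e_se_s^\top\text{ is a linear combination of }\Delta^1_{uv},\dots,\Delta^q_{uv}\text{ with coefficients}\lesssim1.\tag{3}$$

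### 2.2 Hypotheses and tests

A **hypothesis** at $i$ consists of a support $S\subseteq V\setminus\{i\}$ with $|S|\le d$, a field $\theta_i'$, potentials $(A'_{ij})_{j\in S}$, and channels $(K'_v)_{v\in S\cup\{i\}}$. These must satisfy (A1)–(A3). They define $\Delta'^a_{ij}$ and $D'^a_i$ as above.

Fix a *window* $U\subseteq V$ that contains every vertex within distance three of $S\cup\{i\}$. A **test of level $s$** is a product function $f=\bigotimes f_v$ in which at most $sd$ factors differ from the constant function $\mathbf 1$, all of these lie in $U$, and

$$\prod_v\big(1+\|f_v-\mathbf 1\|_\infty\big)\le\Gamma^s.$$

Such a test satisfies $|f|\le\Gamma^s$. Define the level of a product operator $\bigotimes B_v$ in the same way, using $\|B_v-I\|$.

Levels add under composition, because $1+\|BB'-I\|\le(1+\|B-I\|)(1+\|B'-I\|)$. The same holds when a test is composed with an operator. Also, $1+\kappa x\le(1+x)^\kappa$ for $\kappa\ge1$ and $x\ge0$, which has two consequences:

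- Conjugating the factors of an operator by matrices of condition number at most $\kappa$ multiplies its level by at most $\kappa$.
- Replacing each $f_v$ by $f_vK_v^{-1}$ multiplies the level of a test by at most $1/\rho$, since $\mathbf 1K_v^{-1}=\mathbf 1$.

An operator $\kappa\bigotimes B_v$ is **tame** if $|\kappa|^{\pm1}\lesssim1$ and both $\bigotimes B_v$ and its inverse have bounded level. We multiply such operators factor by factor, keeping the scalars separate. By (A1), $D'^a_i$ is tame, and so is $D_u^c$ whenever $N(u)\subseteq U$.

Let $\nu_a$ be the contraction of $\nu$ at $i$ with row $a$ of $(K_i')^{-1}$. For a constant $t$ fixed below, the **error** of the hypothesis is

$$\max_{a\in[q]}\ \sup_{f\text{ of level }t}\ \big|f\big(\nu_a-K'_S\,D'^a_i\,(K'_S)^{-1}\nu_1\big)\big|.\tag{4}$$

The error depends only on the hypothesis, the window and the observed law. By (2), the true parameters have error zero.

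Each of the two terms in (4) is a scalar $\lesssim1$ times the $\nu$-expectation of a test of bounded level. Changing one factor at a time shows that, for fixed $S$, the error is Lipschitz in the parameters with constant $\lesssim1$.

### 2.3 Passing to hidden coordinates

Consider a hypothesis of error at most $\eta$. Put $L_v=(K'_v)^{-1}K_v$, so that $\|L_v^{\pm1}\|\le1/\rho$ and $\mathbf 1L_v=\mathbf 1$. Let $\psi_a$ be the contraction of $\mu$ at $i$ with row $a$ of $L_i$. Multiplying the vector in (4) by $K_{V\setminus i}^{-1}$ gives

$$\psi_a\approx M^a\psi_1,\qquad M^a=L_S^{-1}D'^a_iL_S.\tag{5}$$

Here $\psi\approx\psi'$ means that $|f(\psi-\psi')|\lesssim\eta$ for all tests up to some level. In (5), that level is $\rho t$.

Such relations can be added, multiplied by scalars $\lesssim1$, pinned at a coordinate in $U$, or multiplied by a tame operator. Each operation lowers the available level by at most a constant independent of $t$. Every derivation from (5) below has bounded depth and ends by using only the test $\mathbf 1$, which has level zero. We fix $t=t(q,\rho,r)$ large enough for all these derivations.

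The operator $M^a$ is tame. Call the hypothesized channel at $j$ **exact** if $L_j$ is a permutation matrix. The factor $M^a_j$ is diagonal if that channel is exact, and it is the identity if $j\notin S$.

## 3. A hypothesis of small error has the right channels

In this section $\eta$ is small. Let $\operatorname{off}(B)$ denote the largest absolute value of an off-diagonal entry of $B$. A *monomial* matrix has exactly one nonzero entry in each row and each column.

**Lemma 3.** Let $B$ be well conditioned, and let $\Delta^1,\dots,\Delta^q$ satisfy (3). Suppose $\operatorname{off}(B^{-1}\Delta^cB)\lesssim\eta$ for all $c$.

1. $B$ is at distance $\lesssim\eta$ from a monomial matrix.
2. Suppose also that $B=EF^{-1}E'F$, where $E,E',F$ are well conditioned and $E,E'$ are positive diagonal matrices. Then $\operatorname{off}(B)\lesssim\eta$.

*Proof.* By (3), $|B^{-1}(x,s)B(s,y)|\lesssim\eta$ for all $s$ and all $x\ne y$. Column $s$ of $B^{-1}$ has an entry of absolute value $\gtrsim1$, say in row $\pi(s)$. Hence $|B(s,y)|\lesssim\eta$ for $y\ne\pi(s)$. Set these entries to zero. The result is still invertible and has at most one nonzero entry per row, so it is monomial.

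For part 2, $E^{-1}B=F^{-1}E'F$ is at distance $\lesssim\eta$ from a monomial matrix $P$. Then $FPF^{-1}$ is at distance $\lesssim\eta$ from $E'$. By Gershgorin's theorem, every eigenvalue of $P$ has positive real part. A cycle of length at least two in the permutation underlying $P$ would give an invariant block of trace zero, which is impossible. So $P$ is diagonal. ∎

The next lemma undoes a contraction.

**Lemma 4.** Let $\psi$ obey $v$, where $N[v]\subseteq U$, and let $u$ be a free neighbor of $v$. Let $P_1,\dots,P_q$ be operators on the free coordinates other than $u,v$, which commute with all diagonal operators on the remaining neighbors of $v$. If $\sum_sP_s\psi^{u=s}\approx0$, then $P_s\psi^{u=s,v=1}\approx0$ for every $s$.

*Proof.* Pin $v=c$ and use (2). Commute the factors of $D_v^c$ other than the one at $u$ past $P_s$, and cancel them. This gives

$$\sum_s\Delta^c_{vu}(s,s)\,P_s\psi^{u=s,v=1}\approx0\qquad\text{for every }c.$$

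Now apply (3). ∎

**Lemma 5 (isolation).** Let $i$ satisfy (R1). Consider a hypothesis at $i$ of error at most $\eta$ whose channels are exact on $S\setminus T$, where $T\subseteq S$. If a set $Q$ of size at most $r$ isolates $j$ in $T$, then $\operatorname{dist}(K_j',K_j)\lesssim\eta$.

*Proof.* Write $Q=\{u_1,\dots,u_m\}$ and $k=u_1$. In case (b), take $k$ to be the distinguished vertex. Put

$$T_l=T\cap N(u_1)\cap\dots\cap N(u_l),$$

so that $T_m=\{j\}$. Fix arbitrary states $a,c_1,\dots,c_{m-1}$.

*Step 1: remove $k$.* Write $M^a=M_k\otimes B^{(0)}$, with the scalar included in $B^{(0)}$. Let $\chi_c$ be the contraction of $\psi_1$ at $k$ with row $c$ of $M_k$. Pinning (5) gives $\psi_a^{k=c}\approx B^{(0)}\chi_c$. Since $k\notin N[i]$, the vector $\psi_a$ obeys $k$. With $D=D_k^{c_1}$, we obtain

$$\chi_{c_1}\approx(B^{(0)})^{-1}DB^{(0)}\chi_1.$$

In case (b), set

$$B^{(1)}=(B^{(0)})^{-1}DB^{(0)},\qquad\chi=\chi_1,\qquad\chi'=\chi_{c_1}.$$

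In case (a), $M_k$ is diagonal. So $\chi_c$ is a multiple of the slice $\psi_1^{k=c}$, and $\chi_{c_1}=\kappa D\chi_1$ with $\kappa=M_k(c_1,c_1)/M_k(1,1)$. Set

$$B^{(1)}=\kappa^{-1}D^{-1}(B^{(0)})^{-1}DB^{(0)},\qquad\chi=\chi'=\chi_1.$$

In both cases the following statement holds for $l=1$.

> $(\mathrm I_l)$ We have $\chi'\approx B^{(l)}\chi$. The operator $B^{(l)}$ is tame, its factors outside $T_l$ are diagonal, and its factors at $u_{l+1},\dots,u_m$ are the identity. Both $\chi$ and $\chi'$ obey $u_{l+1},\dots,u_m$, with the same operators in (2).

Indeed, in case (b) the factors outside $N(k)$ are the identity, and neither contracted vertex, $i$ or $k$, has a neighbor in $Q$. In case (a) the factors outside $T_1$ are the identity, $Q$ avoids $T$, and $k$ has only been pinned.

*Step 2: take commutators.* Assume $(\mathrm I_l)$, and write $u=u_{l+1}$ and $B=B^{(l)}$. Since $B_u=I$, for every $c$ we have

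$$D_u^cB\chi^{u=1}\approx D_u^c(\chi')^{u=1}=(\chi')^{u=c}\approx BD_u^c\chi^{u=1}.\tag{6}$$

If $l+1<m$, take $D=D_u^{c_{l+1}}$ and $B^{(l+1)}=D^{-1}B^{-1}DB$, and replace both $\chi$ and $\chi'$ by $\chi^{u=1}$. A factor of $B^{(l+1)}$ is the identity wherever $B$ is diagonal or $D$ is the identity. So (6) gives $(\mathrm I_{l+1})$.

If $l+1=m$, put $\xi=\chi^{u=1}$. The factors of $B$ and $D_u^c$ commute at every coordinate except $j$. Cancelling those other factors in (6) leaves

$$(\Delta^c_{uj}B_j-B_j\Delta^c_{uj})\,\xi\approx0\qquad\text{for every }c.$$

By (3), we may replace $\Delta_{uj}^c$ with $e_se_s^\top$. Pinning $j=s'$ then gives

$$B_j(s',s)\,\xi^{j=s}\approx0\qquad(s'\ne s).\tag{7}$$

*Step 3: show that the scalar in (7) is small.* Put $b=B_j(s',s)$. The vector $\xi^{j=s}$ is obtained from $\mu$ by pinning $j,u_2,\dots,u_m$, contracting $i$ with the first row $\phi$ of $L_i$, and contracting $k$ with the first row $\sigma$ of $M_k$. These matrices are well conditioned, so there are states $x,y$ with $|\phi(x)|,|\sigma(y)|\gtrsim1$.

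By (R1), there is a vertex $v\in N(i)\setminus N[k]$. It is free, because $j\in N(k)$ and $Q\cap N[i]=\emptyset$. Before the contraction at $i$, our vector obeys $v$. Apply Lemma 4 with the scalar operators $b\phi(1),\dots,b\phi(q)$. This replaces the contraction at $i$ by the pins $i=x$, $v=1$ and the factor $\phi(x)$.

In case (a), the contraction at $k$ is already a multiple of a pin. In case (b), choose $v'\in N(k)\setminus\{j\}$. This vertex lies outside $Q\cup\{i,v\}$, so it is free. A second application of Lemma 4 replaces the contraction at $k$ by the pins $k=y$, $v'=1$ and the factor $\sigma(y)$.

Applying the test $\mathbf 1$ now gives $|b\,\phi(x)\sigma(y)|\,\mu(\mathcal E)\lesssim\eta$, where the event $\mathcal E$ fixes at most $r+4$ distinct spins. By (1), $|b|\lesssim\eta$. Thus $\operatorname{off}(B_j^{(m-1)})\lesssim\eta$ for every choice of $a,c_1,\dots,c_{m-1}$.

*Step 4: work backwards.* By construction,

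$$B_j^{(0)}=L_j^{-1}\Delta'^a_{ij}L_j,\qquad B_j^{(l)}=E_l\,(B_j^{(l-1)})^{-1}\Delta^{c_l}_{u_lj}B_j^{(l-1)},$$

where $E_l$ is either $I$ or $(\Delta^{c_l}_{u_lj})^{-1}$. Each of these matrices has the form required in Lemma 3(2). Moreover, $B_j^{(l-1)}$ does not depend on $c_l$. So if $\operatorname{off}(B_j^{(l)})\lesssim\eta$ for all choices of states, the same holds for $B_j^{(l-1)}$.

It follows that $\operatorname{off}(L_j^{-1}\Delta'^a_{ij}L_j)\lesssim\eta$ for every $a$. By Lemma 3(1), $L_j$ is at distance $\lesssim\eta$ from a monomial matrix. Its columns sum to one, so it is at distance $\lesssim\eta$ from a permutation matrix. Since $K_j=K_j'L_j$, the lemma follows. ∎

**Lemma 6 (no neighbor is omitted).** Consider a hypothesis at $i$ of error at most $\eta$. If its channels are exact at all vertices of $S$ within distance two of $i$, then $N(i)\subseteq S$.

*Proof.* Suppose $v\in N(i)\setminus S$. Put $P_s=L_i(2,s)I-L_i(1,s)M$, where $M$ is the operator $M^a$ for $a=2$. Then (5) says that $\sum_sP_s\mu^{i=s}\approx0$.

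The operator $M$ is the identity at $v$ and is diagonal on $(N(v)\cup N(i))\setminus\{i\}$. Lemma 4 therefore gives $P_s\mu^{i=s,v=1}\approx0$. Put $\xi=\mu^{i=1,v=1}$. Using (2) at $i$ and cancelling $D_i^s$, we get $P_s\xi\approx0$ for every $s$.

Put $p=\mathbf 1\xi$ and $p'=\mathbf 1M\xi$. Applying the test $\mathbf 1$ shows that every entry of $(pe_2-p'e_1)^\top L_i$ has absolute value $\lesssim\eta$. Since $L_i$ is well conditioned, $p\lesssim\eta$. This contradicts (1), because $\eta$ is small. ∎

**Proposition 7 (rigidity).** If $i$ is $r$-resolvable, every hypothesis at $i$ of error at most $\eta$ satisfies

$$N(i)\subseteq S,\qquad\operatorname{dist}(K_j',K_j)\lesssim\eta\quad\text{for all }j\in N(i).$$

*Proof.* Start with $T=S$ and peel. In each round, Lemma 5 shows that every deleted vertex has a channel at distance $\lesssim\eta$ from the true one. Replace each such channel by the nearest exact channel. By the Lipschitz property, the new hypothesis has error $\lesssim\eta$, and its channels are exact on $S\setminus T$.

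After $r$ rounds, (R2) lets us apply Lemma 6, so $N(i)\subseteq S$. Every vertex of $N(i)$ was then deleted in some round, which gives the bound on its original channel. ∎

Once the channels are known, no condition on the graph is needed.

**Lemma 8.** Suppose a hypothesis at $i$ has error at most $\eta$, and $\|K_v'-K_v\|\le\eta$ for all $v\in S\cup\{i\}$. Then $S=N(i)$, and the hypothesized conditional probabilities of $Z_i$ are correct to a factor $1\pm\Gamma^C\eta$.

*Proof.* By the Lipschitz property, we may replace the hypothesized channels with the true ones. Fix $a$, and put $\xi=\mu^{i=1}$ and $F=(D_i^a)^{-1}D'^a_i$. This is a positive diagonal product operator, and (5) gives $\xi\approx F\xi$.

For $v\in S\cup N(i)$, write $F=F_v\otimes F'$. Pinning $v=c$ and cancelling $D_v^c$ gives

$$\xi^{v=1}\approx F_v(c,c)\,F'\xi^{v=1}\qquad\text{for every }c.$$

Apply the test $\mathbf 1$ and use (1). It follows that $F_v(c,c)/F_v(1,1)=1\pm\Gamma^C\eta$.

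If $v$ belonged to only one of $S$ and $N(i)$, then all the matrices $\Delta^a_{iv}$, or all the matrices $\Delta'^a_{iv}$, would be nearly scalar. This contradicts (3), so $S=N(i)$.

Multiplying over at most $d$ vertices shows that all diagonal entries of $F$ agree to a factor $1\pm\Gamma^C\eta$. Applying $\mathbf 1$ to $\xi\approx F\xi$ shows that they all equal $1\pm\Gamma^C\eta$. These entries are the ratios of the hypothesized to the true conditional odds of $Z_i=a$ against $Z_i=1$. ∎

**Corollary 9 (identifiability).** Suppose every vertex of $G$ has an $r$-resolvable neighbor. Let a second model satisfy (A1)–(A3) on an arbitrary graph of maximum degree at most $d$. If the two models give the same law of $X$, then they have the same graph, channels and hidden law, up to relabeling states.

*Proof.* With $U=V$, the second model supplies a hypothesis of error zero at every vertex. Proposition 7 identifies the channels. After relabeling, Lemma 8 identifies the graph and all single-site conditional laws. These determine a positive distribution. ∎

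## 4. Short lists of candidate neighbors

Searching over all supports would take time $n^{\Omega(d)}$. The following result avoids this, and holds on every graph.

**Proposition 10.** With $\Gamma^C\log(n/\delta)$ samples and $\Gamma^{Cd}n^2\log(n/\delta)$ operations, one can compute sets $H(i)\subseteq V\setminus\{i\}$ of size at most $\Gamma^{Cd}$ such that, with probability at least $1-\delta/2$, $N(i)\subseteq H(i)$ for every $i$.

The proof combines interaction screening [15], the unbiased product estimator of [7], a greedy potential argument in the spirit of [2], and the Frank–Wolfe method [6].

*Proof.* First suppose we are given $i$, a set $S\subsetneq N(i)$, the channel $K_i$, and the pairs $(K_j,A_{ij})$ for $j\in S$. We construct a list of $\Gamma^C$ vertices that meets $N(i)\setminus S$.

*Removing the known edges.* Let $\omega=\exp(-\sum_{j\in S}A_{ij}(Z_i,Z_j))\in[e^{-\lambda},e^\lambda]$, and write $\mathbb E_\omega[\cdot]=\mathbb E[\omega\,\cdot]$. Reweighting by $\omega$ deletes the edges between $i$ and $S$. Under the reweighted law, the conditional law of $Z_i$ given all other spins and their observations is $\operatorname{sm}(h)$, where

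$$\operatorname{sm}(h)_a=\frac{e^{h_a}}{\sum_be^{h_b}},\qquad h_a=\theta_i(a)+\sum_{j\in N(i)\setminus S}A_{ij}(a,Z_j).$$

Define the observable quantities

$$Y_a=K_i^{-1}(a,X_i)\prod_{j\in S}\sum_ce^{-A_{ij}(a,c)}K_j^{-1}(c,X_j).$$

They satisfy $\mathbb E[Y_a\mid Z]=\omega\,1\{Z_i=a\}$. The inequalities of Section 2.2 give $|Y_a|\le e^{\lambda/\rho}/\rho\lesssim1$.

*The greedy procedure.* Put $R=q^2\lambda/\rho$. The *atoms* are the $\mathbb R^q$-valued functions $\pm Re_a$ and $\pm Re_a1\{X_u=x\}$, for $u\notin S\cup\{i\}$. For $g,f$ in their convex hull, define

$$\operatorname{gap}(g,f)=\mathbb E_\omega\langle\operatorname{sm}(g)-e_{Z_i},\,g-f\rangle=\sum_a\mathbb E\big[Y_a\langle\operatorname{sm}(g)-e_a,\,g-f\rangle\big].$$

The last expression can be estimated from samples. Start at $g=0$. At each step, choose the atom $f$ with the largest estimated gap, list its vertex if it has one, and replace $g$ by $g+\gamma(f-g)$. The step size $\gamma$ is fixed below.

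*Claim.* There is $\kappa=\Gamma^{-C}$ such that, as long as no vertex of $N(i)\setminus S$ has been listed, some atom has gap at least $\kappa$.

To prove this, define

$$\tilde h_a=\theta_i(a)+\sum_{j\in N(i)\setminus S}\sum_cA_{ij}(a,c)K_j^{-1}(c,X_j).$$

By (A1) and (A3), $\tilde h$ lies in the convex hull of the atoms. Since the gap is affine in $f$, it suffices to bound $\operatorname{gap}(g,\tilde h)$ from below. We have $\mathbb E[\tilde h\mid Z]=h$, and $g$ and $\tilde h$ use disjoint sets of observations. Therefore

$$\operatorname{gap}(g,\tilde h)=\mathbb E_\omega\langle\operatorname{sm}(g)-\operatorname{sm}(h),\,g-h\rangle\ge e^{-\lambda}\,\mathbb E\|\operatorname{sm}(g)-\operatorname{sm}(h)\|_1^2.$$

The last step is Pinsker's inequality, since the inner product is the symmetrized Kullback–Leibler divergence.

Fix $j\in N(i)\setminus S$. Condition on $Z_{V\setminus j}$ and on the observations used by $g$. Then $g$ is fixed, and $Z_j$ takes each value with probability $\gtrsim1$. The $q$ resulting values of $\operatorname{sm}(h)$ are the columns of a matrix obtained from $W_{ij}$ by well-conditioned row and column scalings. They are therefore at pairwise distance $\gtrsim1$, and at least one is at distance $\gtrsim1$ from $\operatorname{sm}(g)$. This proves the claim.

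*Termination.* Let $\Phi(g)=\mathbb E_\omega[\log\sum_ae^{g_a}-g_{Z_i}]$. Then $\Phi\ge0$ and $\Phi(0)\le e^\lambda\log q$. Taylor's theorem gives

$$\Phi(g+\gamma(f-g))\le\Phi(g)-\gamma\operatorname{gap}(g,f)+2e^\lambda R^2\gamma^2.$$

Take $\gamma=\kappa/(8e^\lambda R^2)$, and suppose all gaps are estimated to within $\kappa/4$. Until a new neighbor is listed, the chosen atom has gap at least $\kappa/2$, so $\Phi$ drops by at least $\gamma\kappa/4$ per step. Hence a new neighbor is listed within $\tau=\Gamma^C$ steps. We stop the procedure after $\tau$ steps.

*Guessing the side information.* The quantities $Y_a$ are Lipschitz in the supplied parameters, with constant $\lesssim1$. So parameters from a grid of mesh $\Gamma^{-C}$ suffice to approximate the gaps to within $\kappa/8$.

For each $i$, try every grid value of $K_i$ and begin with $S=\emptyset$. Run the procedure. Then branch over every listed vertex $j$ and every grid value of $(K_j,A_{ij})$, add $j$ to $S$, and repeat to depth $d$. Let $H(i)$ contain all vertices listed in this search.

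The search has at most $\Gamma^{Cd}$ nodes. Some branch always chooses a true neighbor and the nearest grid values, so that branch lists all of $N(i)$.

Finally, consider all possible choices of $i$, of $S$, of grid values, and of a sequence of at most $\tau$ atoms. The logarithm of their number is $\lesssim\log n$. For accurate guesses, the random variables being averaged are $\lesssim1$ in absolute value. Hoeffding's inequality and a union bound therefore give sampling error at most $\kappa/8$ for all these choices, with the stated sample size. Each step examines $O(q^2n)$ atoms, which gives the stated running time. ∎

## 5. Proof of Theorem 1

Set $\eta=\varepsilon\Gamma^{-C'}$ for a sufficiently large constant $C'$.

**Enumerate hypotheses.** Compute the lists $H(i)$. Let $U_i$ be the set of vertices reachable from $i$ in at most four steps, where a step goes from $v$ to an element of $H(v)$. Then $|U_i|\le\Gamma^{Cd}$, and $U_i$ is a valid window for every support $S\subseteq H(i)$.

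Fix a finite net $\mathcal K$ of channels and finite nets of potentials, with mesh $\eta\Gamma^{-C}$. Ordinary grids suffice after relaxing $\lambda,\beta,\rho$ by a factor of two. At each $i$, enumerate all net hypotheses with support in $H(i)$. There are at most $(\Gamma/\varepsilon)^{Cd^2}$ of them.

**Estimate their errors.** Tests of bounded level, even with no restriction on the window, are $\lesssim1$ in absolute value and have at most $Cd$ nonconstant factors. They therefore have an $\eta\Gamma^{-C}$-net in the supremum norm whose size has logarithm at most $Cd\log(n\Gamma/\eta)$.

By Hoeffding's inequality, the stated number of samples estimates all their expectations to within $\eta\Gamma^{-C}$, with probability at least $1-\delta/2$. Maximize the empirical version of (4) over a net of tests supported in $U_i$. This estimates the error of every enumerated hypothesis to within $\eta$. The net of tests has size at most $(\Gamma/\varepsilon)^{Cd^2}$, which gives the stated running time.

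*Accept* a hypothesis if its estimated error is at most $2\eta$. Every accepted hypothesis has error at most $3\eta$. Round each true channel $K_v$ to a fixed $\bar K_v\in\mathcal K$. At every root, the rounded true hypothesis has error at most $\eta$, so it is accepted.

**Part 1.** For each $i$, output the support of an accepted hypothesis with the fewest vertices. If $i$ is $r$-resolvable, Proposition 7 shows that this support is $N(i)$.

For each $j$, output any $\widehat K_j\in\mathcal K$ with the following property:

> Every root $i$ with $j\in H(i)$ has an accepted hypothesis that either omits $j$ from its support or assigns it the channel $\widehat K_j$.

The channel $\bar K_j$ has this property, so a choice exists. Suppose $j$ has an $r$-resolvable neighbor $i$. By Proposition 7, every accepted hypothesis at $i$ includes $j$ and assigns it an accurate channel. Hence $\operatorname{dist}(\widehat K_j,K_j)\lesssim\eta$. The algorithm does not need to know which vertices are resolvable.

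**Part 2.** Now every estimated channel is accurate. Relabel the true hidden states so that $\|\widehat K_v-K_v\|\lesssim\eta$ for every $v$. At each $i$, output a hypothesis of least estimated error among those that use the channels $\widehat K$.

The rounded true potentials, together with these channels, have error $\lesssim\eta$. So the chosen hypothesis also has error $\lesssim\eta$. Lemma 8 gives the conclusion when $C'$ is large enough.

**Part 3.** Choose one $\widehat K\in\mathcal K$ that has the property above for all $j$ simultaneously. The rounded true channel qualifies. A resolvable vertex has a neighbor, by (R1), and therefore forces $\operatorname{dist}(\widehat K,K)\lesssim\eta$. Continue as in part 2. ∎

## 6. Proof of Proposition 2

**1. Girth at least five.** For distinct $i,j$, we have $|N(j)\cap N[i]|\le1$. This gives (R1) at every vertex, and shows that $j$ has two neighbors outside $N[i]$. These two vertices are nonadjacent, and $j$ is their only common neighbor. They isolate $j$ by (b). Thus one round empties $T$.

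**2. Random regular graphs.** With probability $1-o(1)$, every ball of radius five contains at most one cycle [16]. Call a cycle *short* if it has length at most four. At most one short cycle meets any given neighborhood, and it cannot contain the whole neighborhood. So every vertex has a neighbor $i$ that lies on no short cycle. We show that such an $i$ is 2-resolvable.

For $j\ne i$, both $N(j)\cap N[i]$ and $N(i)\cap N[j]$ have at most one element. This gives (R1), and gives $j$ two neighbors outside $N[i]$. Such a pair isolates $j$ by (b) unless its two edges to $j$ lie on a common short cycle.

A survivor of the first round therefore lies on a short cycle and has a neighbor in $N[i]$ that is off this cycle. Two survivors would give two cycles in the ball of radius five about $i$. So there is at most one survivor, and the second round removes it by (a).

**3. Lattices.** A set of at most $d+1$ points on a large torus misses a long interval in every coordinate. Cutting the torus there reduces the problem to $\mathbb Z^D$. Let $\Sigma=-\Sigma$ be the set of steps, and take the root to be $0$.

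Given $j\ne0$, choose $s\in\Sigma$ not parallel to $j$. On each of the two lines $\pm s+\mathbb Zj$, take the element $s'\in\Sigma$ farthest in direction $j$. Then $s'+j\in N(j)\setminus N[0]$. Thus $|N(j)\setminus N[0]|\ge2$, which also gives (R1) by translation invariance.

Given a nonempty $T$, choose a linear functional that is injective on $\mathbb Z^D$ and positive somewhere on $T$. Let $j$ and $s$ maximize it over $T$ and $\Sigma$ respectively. Then $k=j+s$ lies outside $T\cup N[0]$, and $j$ is its only neighbor in $T$.

Let $u$ be another element of $N(j)\setminus N[0]$. The set $\{k,u\}$ isolates $j$, by (a) if $u\notin T$ and by (b) otherwise. So $d$ rounds empty $T$.

For nearest-neighbor steps, $\{j+e_a,j-e_a\}$ isolates $j$ by (b) whenever $j_a=0$ or $\|j\|_1\ge3$. Only the points $(\pm1,\pm1)$ in dimension two can survive the first round. In the second round, $\{(2,1),(1,2)\}$ isolates $(1,1)$ by (a). The other three points are symmetric.

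**4. Neighborhoods not covered by three others.** Condition (R1) is immediate, and every degree is at least two. Given $j\ne i$, choose $k\in N(j)\setminus N[i]$ and put

$$Q=\{k\}\cup\big(N(j)\setminus(N[i]\cup N[k])\big).$$

By hypothesis, $|Q|\ge2$ and no vertex other than $j$ is adjacent to all of $Q$. So $Q$ isolates $j$ by (b). ∎

## 7. Limits of the result

The graph condition cannot simply be removed. Both examples below use zero-field Ising models, a coupling $J>0$, and symmetric flips with probability $p\in(0,1/2)$.

**A vertex of degree two** (compare [3]). Let $j$ have exactly two neighbors $a,b$, which are nonadjacent, and let both couplings be $J$. Add noise only at $j$. Summing out $Z_j$ leaves the factor

$$(1-p)e^{Jx_j(z_a+z_b)}+pe^{-Jx_j(z_a+z_b)}.$$

Its logarithm is an even function of three spins, so it has only constant and pair terms. The coefficient of $z_az_b$ is

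$$\tfrac14\log\big(1+2p(1-p)(\cosh4J-1)\big)>0.$$

The observations therefore have exactly the law of a noiseless Ising model on a different graph.

**Minimum degree three is not enough.** Let $a,b$ be adjacent vertices, each of whose other neighbors are exactly $u$ and $v$. This can occur in a cubic graph. Put coupling $-J$ on $bv$, and coupling $J$ on $ab,au,av,bu$. Flip $a$ and $b$ independently with probability $p$.

After summing out $Z_a$ and $Z_b$, the logarithm of the resulting factor is an even function of $(x_a,x_b,z_u,z_v)$. It is also invariant under exchanging $x_a$ and $x_b$ while negating $z_v$. Its quartic coefficient therefore vanishes. The observations again follow a noiseless Ising model, so the noise rate is not identifiable.

**What remains open.** I do not know the exact class of identifiable graphs. Resolvability is sufficient, but it excludes cliques and complete bipartite graphs. It also fails near leaves, so Theorem 1 complements the results for trees and does not subsume them. Finally, the running time has a factor exponential in a polynomial in $d$, which the known-noise algorithm of [7] avoids.
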